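\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\title{Independent Sets, Cuts and Colorings in the $d$-process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
{\bf Abstract}
\end{center}

The $d$-process builds a graph on $n$ vertices by repeatedly inserting a uniformly random edge, subject to all degrees staying at most $d$. Wormald conjectured that its final graph is contiguous to the uniform random $d$-regular graph, and Harangi and M\'arton recently showed that this is false for $d\ge 31$. We prove that, nevertheless, for every fixed $d\ge3$ the two models have the same limiting independence ratio, maximum $k$-cut density, decycling ratio and antiferromagnetic free energies, and that their chromatic numbers are concentrated on the same two consecutive integers. More generally, the two models have the same limit for every additive, Lipschitz, concave graph parameter. We also show that the uniform model is extremal: no greedy process driven by positive local weights, no regular block model and no random lift has a smaller limiting value of any such parameter.

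\section{Introduction}

One of the simplest ways to build a random graph of bounded degree is the \textit{$d$-process}. Call a vertex \textit{unsaturated} if its degree is less than $d$. Beginning with $n$ isolated vertices, the process joins a uniformly random pair of non-adjacent unsaturated vertices for as long as such a pair exists. We write $H_n$ for its final graph and $\cG_{n,d}$ for the uniform random $d$-regular graph. Throughout, $d\ge 3$ is fixed, $dn$ is even, and ``w.h.p.'' means with probability tending to 1 as $n\to\infty$. Ruci\'nski and Wormald proved that w.h.p.\ $H_n$ is $d$-regular \cite{RW92} and connected \cite{RW02}. Wormald \cite[Conjecture 6.3]{W99} conjectured that $H_n$ and $\cG_{n,d}$ are \textit{contiguous}, meaning that the same events hold w.h.p.\ in both. This would have made the whole theory of random regular graphs available for the process.

The degrees and the local structure of the $d$-process are now well understood. Hofstad \cite{Hof} and Ruci\'nski and Wormald \cite{RW23} followed the degree counts to the very end, and R\'ath, Sz\H{o}ke and Warnke \cite{RSW} found the local limit. The comparison with the uniform model, however, has produced negative answers. Molloy, Surya and Warnke \cite{MSW} showed that contiguity fails for degree sequences that are far from regular. Very recently, Harangi and M\'arton \cite{HM} disproved Wormald's conjecture itself: for $d\ge31$, the total variation distance between $H_n$ and $\cG_{n,d}$ tends to 1.

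One is left asking which consequences of the conjecture survive. The classical optimization parameters are a natural test, since the local limit does not determine them. For example, the independence ratio of $\cG_{n,d}$ is $(2+o_d(1))\ln(d)/d$ \cite{FL}, while the bound known for general locally tree-like graphs is only half of this. We show that these parameters have the same limits in the two models for every $d$, including those $d$ for which the models are asymptotically singular.

We use a class of parameters introduced by Salez \cite{Salez}. A real isomorphism invariant $f$ of multigraphs (loops allowed) will be called a \textit{concave parameter} if it is additive over disjoint unions, the increments $\Delta^G_{uv}:=f(G+uv)-f(G)$ are uniformly bounded, and
\begin{equation}\label{eq:concave}
\sum_{u,v}x_ux_v\Delta^G_{uv}\le0\qquad\text{whenever}\qquad\sum_vx_v=0 .
\end{equation}
Examples are the independence number, the maximum $k$-cut, the order of the largest induced forest, and the log-partition functions of the antiferromagnetic Ising and Potts models. Extending work of Bayati, Gamarnik and Tetali \cite{BGT}, Salez proved that $f(\cG_{n,d})/n$ converges in probability to a constant $\Psi(f,d)$.

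\begin{thm}\label{thm:main}
Fix $d\ge3$ and let $H_n$ be the final graph of the $d$-process.
\begin{enumerate}
\item For every concave parameter $f$, $f(H_n)/n$ converges in probability to $\Psi(f,d)$.
\item There is an integer $k_d$ such that w.h.p.\ both $\chi(H_n)$ and $\chi(\cG_{n,d})$ belong to $\{k_d,k_d+1\}$.
\end{enumerate}
\end{thm}

Thus, for large $d$, the independence ratio of $H_n$ is given by the exact formula of Ding, Sly and Sun \cite{DSS}. Its maximum cut has $(d/4+P_*\sqrt{d/4}+o_d(\sqrt d))n$ edges, where $P_*$ is the Parisi constant \cite{DMS}, and its chromatic number is $(1+o_d(1))d/(2\ln d)$ \cite{FL}. Theorem \ref{thm:main} does not decide whether contiguity holds for $d\le30$.

The lower bound in the first statement is part of a much wider phenomenon. The \textit{$R$-view} of a vertex is the rooted tree of non-backtracking walks of length at most $R$ that start there. This is the ball of radius $R$ whenever that ball is a tree, and the 1-view just records the degree. A \textit{local rule} is a positive symmetric function $w$ of two $R$-views, for some fixed $R\ge1$. The \textit{$w$-process} is defined like the $d$-process, except that each available pair is chosen with probability proportional to the value of $w$ on the current views of its two vertices.

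\begin{thm}\label{thm:local}
Fix $d\ge3$, a local rule $w$ and a concave parameter $f$, and let $H$ be the final graph of the $w$-process on $n$ vertices.
\begin{enumerate}
\item W.h.p.\ $f(H)\ge\Psi(f,d)n-o(n)$.
\item If $R=1$ and the matrix $(w(i,j))_{0\le i,j\le d-1}$ is positive semidefinite, then w.h.p.\ $f(H)=\Psi(f,d)n+o(n)$.
\end{enumerate}
\end{thm}

In particular, no local rule can produce graphs with a smaller independence ratio, or a smaller maximum cut density, than uniform sampling. The same holds for random lifts of any $d$-regular graph (Corollary \ref{cor:lifts}). Independent sets and colorings of random lifts were first studied by Amit, Linial and Matou\v{s}ek \cite{ALM}; Nir and P\'erez-Gim\'enez \cite{NP} studied the chromatic number when the base graph is complete.

Our method is interpolation, which goes back to Guerra and Toninelli \cite{GT}. Lemma \ref{lem:interp} below is a matrix form of the two-class inequality in \cite{Salez}. Trapping an ensemble between a fully mixed one and a disconnected one is an idea from the theory of spatial coupling \cite{HMU,GMU}, and Bates and Sohn \cite{BS} proved a lower bound of a similar kind for balanced multi-species spin glasses. In a greedy process the edges at a single vertex play different roles, so separating the vertices into types is not enough. We separate the half-edges as well, until only unions of independent perfect matchings remain. These are contiguous to the uniform model \cite{Janson,MRRW}, so the two ends of the interpolation have the same value.

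The proofs occupy four sections. Section \ref{sec:prelim} sets up random pairings with prescribed numbers of edges between classes of half-edges, which we call block models. In Section \ref{sec:block} we compare an arbitrary regular block model with $\cG_{n,d}$. In Section \ref{sec:first} we show that, until a small linear number of steps remains, a $w$-process is close to a mixture of block models. This gives Theorem \ref{thm:local}, whose case $w\equiv1$ is the first statement of Theorem \ref{thm:main}. The chromatic number is sensitive even to the last few edges, and in Section \ref{sec:final} we control these using the estimates of \cite{Hof}.

\section{Preliminaries}\label{sec:prelim}

We assume throughout that $n$ is sufficiently large. We fix a concave parameter $f$, scale it so that $|\Delta^G_{uv}|\le1$, and write $\Psi=\Psi(f,d)$. Implicit constants may depend on $d$ and $f$. For a vector or matrix $X$, $\|X\|$ is the sum of the absolute values of its entries.

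Let $\alpha_k(G)$ be the largest number of vertices in a $k$-colorable induced subgraph of $G$, so that $\alpha_1$ is the independence number. For $f=\alpha_k$, the number $-\Delta^G_{uv}$ is 1 if $u$ and $v$ are colored, and colored alike, in every optimal partial coloring, and it is 0 otherwise. This relation is symmetric and transitive, so its matrix is positive semidefinite and (\ref{eq:concave}) holds. The same argument works for the largest induced forest (with ``in the same tree of every optimal forest''), and for the maximum $k$-cut, where $1-\Delta^G_{uv}$ is the indicator of ``in the same part of every optimal partition''. For partition functions see \cite{Salez}.

We use two known results.
\begin{enumerate}
\item[(A)] If $G$ is $\cG_{n,d}$ or the $d$-regular configuration model, then $f(G)/n\to\Psi$ in probability and in mean \cite[Theorem 1]{Salez}.
\item[(B)] Let $s\to\infty$ through even values. Then $d$ independent uniform perfect matchings on $s$ vertices are pairwise disjoint with probability bounded away from 0. Conditioned on this, their union is contiguous to $\cG_{s,d}$ \cite{Janson,MRRW}; see also \cite[Chapter 9]{JLR}.
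\end{enumerate}

Now take a finite set of \textit{ports} (half-edges), each attached to a vertex of $[n]$, and partition it into classes $A_1,\dots,A_q$. A \textit{pairing} is a matching on the ports, not necessarily perfect; it defines a multigraph on $[n]$. Its \textit{profile} is the matrix $M$ in which $M_{ab}$ counts the ports of $A_a$ whose partner lies in $A_b$. A matrix is a profile exactly when it is symmetric, has nonnegative integer entries and even diagonal, and its $a$-th row sum is at most $|A_a|$ for each $a$. Let $e^{ab}$ be the profile of a single pair between $A_a$ and $A_b$, so $\|e^{ab}\|=2$. The \textit{block model} $G(M)$ is the multigraph of a uniformly random pairing with profile $M$, and we put $F(M):=\EE f(G(M))$.

\begin{lem}\label{lem:basic}
Let $M$ and $M'$ be profiles.
\begin{enumerate}
\item If $M+e^{ab}$ is a profile, then $G(M+e^{ab})$ can be generated from $G(M)$ by joining a uniformly random pair of distinct unpaired ports in $A_a\times A_b$. Consequently $|F(M)-F(M')|\le\|M-M'\|/2$.
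\item Adding one new port to a class changes $F(M)$ by at most 2.
\item For $x>0$, $\PP[|f(G(M))-F(M)|\ge x]\le2\exp\{-x^2/(32\|M\|)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The permutations of the ports that preserve every class act transitively on the pairings with a given profile. The construction in the first statement is invariant under them, so its output is uniform. The Lipschitz bound follows by passing through the entrywise minimum of $M$ and $M'$.

By transitivity, we may also generate $G(M)$ by fixing a matching with profile $M$ on $\|M\|$ abstract positions, and injecting the positions of class $a$ uniformly at random into $A_a$. If the injection uses a newly added port, replace that port by a uniformly random unused port of its class. This gives a uniform injection into the old class and moves one edge, which proves the second statement. For the third, reveal the injections one position at a time. Exchanging two ports moves at most two edges, so it changes $f$ by at most 4, and the Hoeffding--Azuma inequality applies.
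\end{proof}

\section{Block models}\label{sec:block}

This section is devoted to the following Theorem. For perfect pairings, it says that every regular block model has asymptotically at least the uniform value, with equality if the profile is positive semidefinite. (The inequality can be strict, as bipartite models show.)

\begin{thm}\label{thm:block}
Suppose that every vertex has $d$ ports and that $q\le n^{1/(3d)}$. Uniformly over all partitions and all profiles $M$:
\begin{enumerate}
\item $F(M)\ge\Psi n-O(dn-\|M\|)-o(n)$.
\item If $B$ is a positive semidefinite matrix with nonnegative entries and $0<\|B\|\le dn$, then
$$F(M)\le\Psi n+O\big(dn-\|M\|+\|M-B\|\big)+o(n).$$
\end{enumerate}
\end{thm}

Both statements come from the fact that $F$ is nearly decreasing in the semidefinite order.

\begin{lem}\label{lem:interp}
Let $B,B'$ be symmetric $q\times q$ matrices with nonnegative real entries and the same row sums. Suppose that $\|B\|\le dn$ and that $B-B'$ is positive semidefinite. Then, for all profiles $M$ and $M'$,
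$$F(M)\le F(M')+O\big(\|M-B\|+\|M'-B'\|+q\sqrt{n\ln n}\big).$$
\end{lem}

\begin{proof}
Let $r_a$ be the row sums of $B$, let $m=\lfloor\|B\|/2\rfloor$, and let $L=\lceil2\sqrt{dn\ln n}\,\rceil$. If $m=0$, the claim follows from Lemma \ref{lem:basic}(1), so assume $m\ge1$. Add new ports, attached to arbitrary vertices, until $|A_a|\ge r_a+2L$ for all $a$. At most $\|M-B\|+q(2L+1)$ ports are needed, so by Lemma \ref{lem:basic}(2) it suffices to treat the enlarged classes. Extend $F$ to all matrices by
$$F(X):=\min\{F(M'')+\|X-M''\|/2: M''\text{ is a profile}\};$$
the extension satisfies the same Lipschitz bound.

Let $X_1,\dots,X_m$ be independent copies of $e^{ab}$, where the ordered pair $(a,b)$ is chosen with probability $B_{ab}/\|B\|$. Define $X_1',\dots,X_m'$ from $B'$ in the same way, independently. We have $\EE X_i=2B/\|B\|$, and the $(a,b)$ entry of $\sum_iX_i$ has variance at most $2B_{ab}$. By Cauchy--Schwarz,
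\begin{equation}\label{eq:ends}
\EE\Big\|\sum_iX_i-B\Big\|\le2+q\sqrt{2dn},\qquad\text{and likewise}\qquad\EE\Big\|\sum_iX'_i-B'\Big\|\le2+q\sqrt{2dn}.
\end{equation}

We exchange the summands one at a time. Put $Z_i=X_1+\dots+X_{i-1}+X'_{i+1}+\dots+X'_m$. The $a$-th row sum of $Z_i$ is a sum of independent variables in $[0,2]$ and has mean at most $r_a$. By Hoeffding's inequality, it exceeds $r_a+L$ with probability at most $n^{-4}$. Condition on a value of $Z_i$ for which this happens for no $a$. Then $Z_i$ is a profile, and $G=G(Z_i)$ leaves at least $L$ ports of each class unpaired.

Let $\rho_a\in\mathbb R^n$ be the distribution of the vertex of a uniformly random unpaired port of $A_a$, and let $D_{ab}=\rho_a^{T}\Delta^G\rho_b$. Given $G$, adding a random pair between $A_a$ and $A_b$ changes $f$ on average by $D_{ab}$ if $a\ne b$, and by an amount within $2/L$ of $D_{aa}$ if $a=b$. So Lemma \ref{lem:basic}(1) gives
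$$\EE\big[F(Z_i+X_i)-F(Z_i+X_i')\mid Z_i\big]\le\frac1{\|B\|}\,\EE\Big[\sum_{a,b}(B-B')_{ab}D_{ab}\;\Big|\;Z_i\Big]+\frac4L .$$
The matrix $B-B'$ is positive semidefinite with zero row sums, so it is a sum of matrices $zz^T$ with $\sum_az_a=0$. For each such $z$, the entries of $x=\sum_az_a\rho_a$ sum to zero, and so $\sum_{a,b}z_az_bD_{ab}=x^T\Delta^Gx\le0$ by (\ref{eq:concave}). Hence the right side above is at most $4/L$. For the excluded values of $Z_i$, the left side is at most 2. Summing over $i$,
$$\EE F\Big(\sum_iX_i\Big)-\EE F\Big(\sum_iX_i'\Big)\le m\Big(\frac4L+\frac{2q}{n^4}\Big).$$
Together with (\ref{eq:ends}) and the Lipschitz bound, this proves the Lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
For the first statement, number the ports of each vertex from 1 to $d$. The \textit{type} of a vertex is the sequence of classes of its ports; let $V_\theta$ be the set of vertices of type $\theta$. Refine the partition so that class $(\theta,p)$ consists of the $p$-th ports of the vertices in $V_\theta$. There are at most $dq^d\le dn^{1/3}$ refined classes; write $F^*$ for the corresponding function. Let $M'$ be the (random) refined profile of the pairing that defines $G(M)$. Given $M'$, that pairing is uniform with profile $M'$, so $F(M)=\EE F^*(M')$.

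Let $B$ be the diagonal matrix of row sums of $M'$. Then $B-M'$ is positive semidefinite, since
$$z^T(B-M')z=\frac12\sum_{a,b}M'_{ab}(z_a-z_b)^2 .$$
Let $M^0$ be the diagonal profile with entry $2\lfloor|V_\theta|/2\rfloor$ at class $(\theta,p)$. As $\|M^0-B\|\le dn-\|M\|+dq^d$, Lemma \ref{lem:interp} with $B'=M'$ gives
\begin{equation}\label{eq:split}
F(M)\ge F^*(M^0)-O(dn-\|M\|)-o(n).
\end{equation}

By additivity, $F^*(M^0)=\sum_\theta g(|V_\theta|)$, where $g(s)$ is the mean of $f$ on a union of $d$ independent uniform maximum matchings on $s$ vertices. For even $s$, (A) and (B) show that $f$ equals $\Psi s+o(s)$ on this union with probability bounded away from 0. Hence $g(s)=\Psi s+o(s)$ by Lemma \ref{lem:basic}(3). For odd $s$, deleting a vertex shows that $g(s)=g(s+1)+O(1)$. So for each $\varepsilon>0$ there is $C_\varepsilon$ with $g(s)\ge(\Psi-\varepsilon)s-C_\varepsilon$ for all $s$. There are $o(n)$ types, so $F^*(M^0)\ge\Psi n-o(n)$, and (\ref{eq:split}) gives the first statement.

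For the second statement, let $r$ be the vector of row sums of $B$ and let $B'=rr^T/\|B\|$. This matrix has the same row sums as $B$. Moreover, $B-B'$ is positive semidefinite, because $(z^TB\mathbf 1)^2\le(z^TBz)(\mathbf 1^TB\mathbf 1)$. With $\sigma=(|A_a|)_a$, the triangle inequality gives
$$\Big\|B'-\frac{\sigma\sigma^T}{dn}\Big\|\le3\|r-\sigma\|\le3\big(dn-\|M\|+\|M-B\|\big).$$
Now let $M'$ be the profile of a uniformly random perfect pairing of all ports. Each $M'_{ab}$ has mean $\sigma_a\sigma_b/(dn)+O(1)$ and variance $O(n)$, so $\EE\|M'-\sigma\sigma^T/(dn)\|=O(q^2\sqrt n)=o(n)$. Also $\EE F(M')=\Psi n+o(n)$ by (A). Applying Lemma \ref{lem:interp} and averaging over $M'$ completes the proof.
\end{proof}

\section{First phase}\label{sec:first}

In this section we prove Theorem \ref{thm:local}. Fix a small $\varepsilon>0$ and a large integer $K$. Constants in $O_\varepsilon(\cdot)$ may depend on $\varepsilon$ and the rule $w$, but not on $K$. Let $G_i$ be the graph with $i$ edges; step $i$ takes $G_i$ to $G_{i+1}$. The first phase consists of $K$ \textit{rounds} of $h=\lfloor(1-\varepsilon)dn/(2K)\rfloor$ steps each, and we put $m=Kh$. At least $\varepsilon n$ vertices are unsaturated throughout this phase, so the process does not stop during it, and
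\begin{equation}\label{eq:tail}
|f(H)-f(G_m)|\le dn/2-m\le\varepsilon dn/2+K .
\end{equation}

Give every vertex $d$ ports. At each step, order the two chosen vertices at random, join a uniformly random unpaired port of the first to one of the second, and \textit{stamp} both ports and their edge with the number of the round. Let $\cP$ be the law of the stamped pairing after $m$ steps. Let $\cQ$ be the corresponding law for the relaxed process, which uses the same weights but also allows adjacent pairs, and pairs $(v,v)$ for which $v$ has at least two unpaired ports. We consider only stamped pairings with $h$ pairs of each stamp. Each arises from exactly $(2^hh!)^K$ \textit{histories}, obtained by ordering and orienting the pairs within each round. All of these histories are possible in the relaxed process.

For a paired port $x$ with partner $\bar x$, let $T_r(x)$ be the rooted tree, with stamped edges, of the non-backtracking walks in $G_m$ that have length at most $r$, start at the vertex of $x$, and do not begin by leaving through $x$. Call $x$ \textit{crowded} if its stamp occurs in $T_R(x)$. We label a port $x$ with stamp $k$ in one of two ways:
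\begin{enumerate}
\item[(I)] for the first statement of Theorem \ref{thm:local}, by $(k,T_R(x),T_R(\bar x))$;
\item[(II)] for the second statement, where $R=1$, by $(k,j)$, where $j$ is the degree of the vertex of $x$ at the start of round $k$.
\end{enumerate}
Labels like those in (I) were used by Bordenave and Caputo \cite{BC}. Unpaired ports receive a separate label. The labels divide the ports into a number of classes that is bounded independently of $n$. A \textit{cell} is a nonempty set consisting of all stamped pairings with a given label on every port and a given profile with respect to these classes.

\begin{lem}\label{lem:cell}
A cell with profile $M$ consists of all pairings with profile $M$, the stamps being read from the labels. The following are constant on a cell: the degree of each vertex in $G_m$, the view of each vertex at the start of each round, the set of crowded ports, and the product over all edges of the weight that the edge had at the start of its round.
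\end{lem}

\begin{proof}
Let $\omega$ belong to the cell and let $\omega'$ be any pairing with profile $M$. It pairs the same set of ports as $\omega$, and only joins ports with equal stamps. In case (II), the labels, views and crowded ports are determined by the stamps of the ports, and the product of weights is determined by $M$.

In case (I), $M$ joins the label $(k,T,T')$ only to $(k,T',T)$. So the partners of a port $y$ in $\omega$ and in $\omega'$ have the same label, and therefore the same trees $T_r$, $r\le R$, computed in $\omega$. Now $T_{r+1}(x)$ is determined by the stamps of the other paired ports at the vertex of $x$ together with the trees $T_r$ of their partners. By induction on $r\le R$, every paired port has the same tree $T_r$ in $\omega'$ as in $\omega$. Thus $\omega'$ belongs to the cell. A view at the start of round $k$ is obtained by keeping the walks whose stamps are all less than $k$, so each listed quantity can be read from the labels.
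\end{proof}

The next Lemma says that the process cannot favor any part of a cell by much.

\begin{lem}\label{lem:flat}
If $\omega$ and $\omega'$ lie in a cell with at most $n/\sqrt K$ crowded ports, then
$$\cP(\omega)\le\exp\{O_\varepsilon(n/\sqrt K)\}\,\cQ(\omega').$$
\end{lem}

\begin{proof}
In either process, a possible history has probability
\begin{equation}\label{eq:history}
\prod_v\frac{(d-\deg_{G_m}(v))!}{d!}\ \prod_{i<m}\frac{w_i}{W_i},
\end{equation}
where $w_i$ is the weight of the pair chosen at step $i$ and $W_i$ is the total weight of the allowed ordered pairs. Let $W^{(k)}$ be the total weight of all ordered pairs of unsaturated vertices at the start of round $k$. Both $W_i$ and $W^{(k)}$ are $\Omega_\varepsilon(n^2)$. One step changes a bounded number of views, and only $O(n)$ pairs of unsaturated vertices are disallowed. So $W_i=W^{(k)}\exp\{O_\varepsilon(1/K)\}$ during round $k$.

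If neither port used at step $i$ is crowded, then the views of its two vertices have not changed since the start of the round, and neither has the weight of the pair. All weights lie between two positive constants. By Lemma \ref{lem:cell}, (\ref{eq:history}) is therefore within a factor $\exp\{O_\varepsilon(n/\sqrt K)\}$ of a number that depends only on the cell. Summing over histories proves the Lemma.
\end{proof}

Call a cell with profile $M$ \textit{good} if it has at most $n/\sqrt K$ crowded ports and, in case (II), $\|M-B\|\le\varepsilon n$ for some positive semidefinite $B$ with nonnegative entries and $\|B\|=2m$.

\begin{lem}\label{lem:good}
For large $K$, the $\cP$-probability that the cell is not good is $O_\varepsilon(K^{-1/2})+o(1)$.
\end{lem}

\begin{proof}
Given the past, any pair of vertices is chosen at a given step with probability $O_\varepsilon(n^{-2})$. Hence $\ell\le R+1$ given edges appear with given stamps with probability $O_\varepsilon((Kn)^{-\ell})$. A crowded port lies on the first edge of a non-backtracking walk, of length between 2 and $R+1$, whose first and last edges have the same stamp. The expected number of such walks that are paths is $\sum_\ell O_\varepsilon(n^{\ell+1}K^{\ell-1}(Kn)^{-\ell})=O_\varepsilon(n/K)$. Every other such walk contains a cycle of length at most $R+1$. The expected number of these cycles is $O_\varepsilon(1)$, and each lies in a bounded number of the walks. Markov's inequality now handles the crowded ports.

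In case (II), let $Y_{k,j}$ be the number of vertices of degree $j$ at the start of round $k$. Put
$$B_{(k,i),(k,j)}=\frac{2h\,Y_{k,i}Y_{k,j}\,w(i,j)}{W^{(k)}},$$
and let all other entries be 0. Then $\|B\|=2m$, and $B$ is positive semidefinite because $w$ is. At most $2h$ vertices change degree during a round. So at each step of round $k$, the conditional probability that the chosen ordered pair had degrees $(i,j)$ at the start of the round is $B_{(k,i),(k,j)}/(2h)+O_\varepsilon(1/K)$. By the Hoeffding--Azuma inequality, w.h.p.\ each of the $Kd^2$ corresponding entries of $M-B$ is $O_\varepsilon(h/K)$. Thus w.h.p.\ $\|M-B\|=O_\varepsilon(n/K)$, which is at most $\varepsilon n$ for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:cell}, a uniformly random element of a cell is a block model $G(M)$, and $dn-\|M\|\le\varepsilon dn+2K$. Theorem \ref{thm:block} gives a constant $C_0=C_0(d,f)$ such that every good cell satisfies $F(M)\ge(\Psi-C_0\varepsilon)n$, and in case (II) also $F(M)\le(\Psi+C_0\varepsilon)n$.

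Let $\mathcal B$ be the event $f(G_m)<(\Psi-(C_0+1)\varepsilon)n$ in case (I), and the event $|f(G_m)-\Psi n|>(C_0+1)\varepsilon n$ in case (II). By Lemma \ref{lem:basic}(3), $\mathcal B$ occupies at most a fraction $2\exp\{-\varepsilon^2n/(32d)\}$ of each good cell $\mathcal C$. Averaging Lemma \ref{lem:flat} over $\omega'\in\mathcal C$ gives
$$\cP(\mathcal B\cap\mathcal C)\le2\exp\Big\{-\frac{\varepsilon^2n}{32d}+O_\varepsilon\Big(\frac n{\sqrt K}\Big)\Big\}\,\cQ(\mathcal C).$$
The cells are disjoint, so for large $K$ the sum of these bounds is $o(1)$. By Lemma \ref{lem:good}, $\cP(\mathcal B)\le O_\varepsilon(K^{-1/2})+o(1)$. In view of (\ref{eq:tail}), the same bound holds for the probability that $f(H)$ falls below $\Psi n$ (in case (II), differs from $\Psi n$) by more than $(C_0+1+d)\varepsilon n$. This event does not depend on $K$, so letting $n\to\infty$ and then $K\to\infty$ shows that its probability tends to 0. Since $\varepsilon$ is arbitrary, the Theorem follows.
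\end{proof}

\section{Final phase}\label{sec:final}

We now return to the $d$-process and follow it to its end. Call a graph on $n$ vertices \textit{$\delta$-sparse} if every set of $\ell$ edges, $1\le\ell\le\delta n$, touches more than $0.9\ell$ vertices. The rest of the paper is mainly concerned with the following Theorem.

\begin{thm}\label{thm:sparse}
There is $\delta=\delta(d)>0$ such that w.h.p.\ $H_n$ is $\delta$-sparse.
\end{thm}

For $\cG_{n,d}$ the corresponding statement is standard. Any $\ell\le\delta n$ given edges are present with probability at most $(C/n)^\ell$, so the expected number of violating sets is at most $\sum_{\ell\le\delta n}(C'(\ell/n)^{0.1})^\ell=o(1)$. The difficulty in the $d$-process is that its last edges are placed among very few vertices. We first show how Theorem \ref{thm:sparse} is used; the recoloring argument is due to \L uczak \cite{Luczak}.

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorems \ref{thm:local} and \ref{thm:sparse}]
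The first statement is Theorem \ref{thm:local}(2) with $w\equiv1$. For the second, let $k=k_d$ be the least integer with $\Psi(\alpha_k,d)=1$. Clearly $k\le d+1$. Also $k\ge3$, because $\alpha_2\le2\alpha_1$ and $\Psi(\alpha_1,d)<1/2$ \cite{Bol}. Let $G$ be $H_n$ or $\cG_{n,d}$. W.h.p.\ $\alpha_{k-1}(G)<n$, so $\chi(G)\ge k$. Moreover, w.h.p.\ $G$ is $\delta$-sparse and $G-S_0$ is $k$-colorable for some set $S_0$ of $o(n)$ vertices.

Start with $S=S_0$. While there are two adjacent vertices outside $S$ that each have a neighbor in $S$, add both to $S$. After $j$ additions, $S$ has $|S_0|+2j$ vertices and spans at least $3j$ edges. By sparseness the procedure stops with $j\le2|S_0|$. At that point the outside neighbors of $S$ form an independent set, and we give them a new color. Every subgraph of $G[S]$ has average degree less than 3, so $G[S]$ can be colored with three of the old colors. Hence $\chi(G)\le k+1$.
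\end{proof}

The same argument applies to lifts. A \textit{random lift} of a graph replaces its vertices by disjoint sets of equal size, and its edges by independent uniform perfect matchings between these sets.

\begin{corollary}\label{cor:lifts}
Let $G$ be a random lift, with $n$ vertices, of a fixed simple $d$-regular graph. For each concave parameter $f$, w.h.p.\ $f(G)\ge\Psi(f,d)n-o(n)$. Also, w.h.p.\ $\chi(G)\le k_d+1$.
\end{corollary}

\begin{proof}
$G$ is a block model with one class for each half-edge of the base graph, so Theorem \ref{thm:block}(1) and Lemma \ref{lem:basic}(3) give the first claim. The computation for $\cG_{n,d}$ above shows that w.h.p.\ $G$ is $\delta$-sparse for some $\delta>0$. Take $f=\alpha_{k_d}$ and recolor as before.
\end{proof}

It remains to prove Theorem \ref{thm:sparse}. From now on $C$ denotes a constant that depends only on $d$ and may change from line to line. For $0\le i<dn/2$, let $r_i=dn-2i$. If the process reaches $G_i$, let $U_i$ be its number of unsaturated vertices. Define $t_i\ge0$ and $u_i$ by
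$$r_i=ne^{-t_i}\sum_{j=0}^{d-1}(d-j)\frac{t_i^j}{j!},\qquad u_i=ne^{-t_i}\sum_{j=0}^{d-1}\frac{t_i^j}{j!}.$$
Both $U_i$ and $u_i$ lie in $[r_i/d,r_i]$, and $t_i\ge\ln(n/r_i)$. As functions of $t$, these expressions satisfy $dr/dt=-u$, and $u$ is decreasing. In the notation of \cite{Hof}, $U_i=S_i^{(d-1)}$ and $u_i=ns_{d-1}(i/n)$. By \cite[Theorems 6 and 8]{Hof}, w.h.p.\
\begin{equation}\label{eq:hof}
|U_i-u_i|\le\begin{cases}
n^{0.6}(dn/r_i)^{4d}&\text{for all }i\le dn/2-n^{1-1/(100d)},\\
C\ln(n)^{0.05}u_i^{0.7}&\text{for all larger }i\le dn/2-\ln(n)^{0.99}.
\end{cases}
\end{equation}

\begin{lem}\label{lem:clock}
There is a constant $C_1$ for which the following event $\cE$ holds w.h.p.: for every $i<dn/2$ reached by the process, $\sum_{j<i}2/U_j\ge t_i-C_1$.
\end{lem}

\begin{proof}
In both ranges of (\ref{eq:hof}) we get $U_j\le u_j+Cr_j^{0.8}$. This also holds for the remaining $j$, since there $r_j\le\ln n$ and
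$$U_j\le r_j=u_j(1+O(1/t_j))=u_j+O(r_j/\ln n).$$
Hence $1/U_j\ge1/u_j-Cr_j^{-1.2}$, and these errors have a bounded sum. Finally, $t_j-t_{j-1}\le2/u_j$ and $2/u_i\le d$, so $t_i\le d+\sum_{j<i}2/u_j$.
\end{proof}

Order the two vertices chosen at each step at random, so that each step fills two \textit{slots}. A \textit{pattern} is a set $I$ of $\ell$ steps together with a partition of their $2\ell$ slots into parts of size at most $d$. It \textit{occurs} if all steps in $I$ are performed, and two of their slots hold the same vertex exactly when they lie in the same part. A slot is \textit{open} if it is not the last slot of its part. Put $\Lambda(r)=1+\ln(dn/r)$. The next Lemma is in the spirit of the Survival Lemma of \cite{RW23}, but allows an unbounded number of vertices.

\begin{lem}\label{lem:pattern}
If a pattern has $a_i$ open slots at step $i\in I$, then
$$\PP[\text{the pattern occurs and }\cE\text{ holds}]\le C^\ell\prod_{i\in I}\big(r_i\Lambda(r_i)\big)^{-a_i}.$$
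\end{lem}

\begin{proof}
Suppose there are $s\le2\ell$ parts, and assign distinct vertices to them. For an assigned vertex $v$, let $k_v$ be the size of its part, let $i(v)$ be the step of its last slot, and let $z_v=1/(1+t_{i(v)})$. Put $\beta_j(v)=1-z_v$ if $v$ is assigned, $j<i(v)$ and $v$ is unsaturated in $G_j$; otherwise put $\beta_j(v)=0$. Let $b_j=\sum_v\beta_j(v)\le U_j$, and let $(x_j,y_j)$ be the pair chosen at step $j$.

Among the $U_j^2$ ordered pairs of unsaturated vertices, each vertex is the first entry of at most $d$ disallowed pairs, and the second entry of at most $d$. So the sum of $1-(1-\beta_j(x))(1-\beta_j(y))$ over the allowed pairs $(x,y)$ is at least $U_j^2-(U_j-b_j)^2-2db_j$. It follows that
$$\EE\big[(1-\beta_j(x_j))(1-\beta_j(y_j))\mid G_j\big]\le\Big(1-\frac{b_j}{U_j}\Big)^2+\frac{2db_j}{U_j^2}\le\exp\Big\{-\frac{2b_j}{U_j}+\frac{2e^2db_j}{U_j^2}\Big\}.$$
If step $j$ is performed, there are at least $\max\{1,U_j(U_j-d)\}$ allowed pairs, so any given pair has conditional probability at most $C_2/r_j^2$ for a constant $C_2$. For $j\le\max I$, define
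$$\xi_j=\begin{cases}
(r_j^2/C_2)\,\mathbf 1[(x_j,y_j)\text{ is the assigned pair}],&j\in I,\\
(1-\beta_j(x_j))(1-\beta_j(y_j))\exp\{2b_j/U_j-2e^2db_j/U_j^2\},&j\notin I,
\end{cases}$$
with $\xi_j=0$ if step $j$ is not performed. Each $\xi_j$ has mean at most 1 given the past, so $\EE\prod_j\xi_j\le1$.

Suppose that the assignment is realized and $\cE$ holds. Then each assigned $v$ is unsaturated in $G_j$ for all $j\le i(v)$, and is chosen at most $d-k_v$ times at steps outside $I$. Using $b_j\le U_j$ for $j\in I$, we get
$$\sum_{j\notin I}\frac{2b_j}{U_j}\ge\sum_v(1-z_v)\sum_{j<i(v)}\frac2{U_j}-2\ell\ge\sum_vt_{i(v)}-C\ell .$$
Also $\sum_jb_j/U_j^2\le s\sum_jd^2/r_j^2\le C\ell$. Thus $\prod_j\xi_j\ge C^{-\ell}\prod_{i\in I}r_i^2\prod_vz_v^{d-k_v}e^{t_{i(v)}}$.

By Markov's inequality and a union bound over at most $n^s$ assignments, the probability in the Lemma is at most
$$C^\ell\prod_{i\in I}r_i^{-2}\prod_vn(1+t_{i(v)})^{d-k_v}e^{-t_{i(v)}}\le C^\ell\prod_{i\in I}r_i^{-2}\prod_v\frac{r_{i(v)}}{(1+t_{i(v)})^{k_v-1}},$$
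where we used $n(1+t_i)^{d-1}e^{-t_i}\le(d-1)!\,u_i\le(d-1)!\,r_i$. The factor $r_{i(v)}$ cancels the factor coming from the last slot of $v$. Each open slot of $v$, at step $i$ say, then contributes $1/(r_i(1+t_{i(v)}))$. Since $1+t_{i(v)}\ge1+t_i\ge\Lambda(r_i)/C$, the Lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
If $H_n$ is not $\delta$-sparse, take a minimal violating set of $\ell\le\delta n$ edges and consider its pattern. List its steps from last to first. Let $\rho_1<\dots<\rho_\ell$ be their values of $r_i$, and let $a_1,\dots,a_\ell$ be their numbers of open slots. The last $j$ edges touch exactly $2j-(a_1+\dots+a_j)$ vertices. By minimality, the numbers $P_j=a_1+\dots+a_j-1.1j$ therefore satisfy
\begin{equation}\label{eq:minimal}
P_j<0\quad\text{for }1\le j<\ell,\qquad0\le P_\ell\le2 .
\end{equation}
The function $r\Lambda(r)$ is increasing on $[1,dn]$, so $p_j=1/(\rho_j\Lambda(\rho_j))$ satisfies $1\ge p_1\ge\dots\ge p_\ell$. Summation by parts gives
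$$\sum_{j=1}^\ell(a_j-1.1)\ln p_j=\sum_{j<\ell}P_j\ln\frac{p_j}{p_{j+1}}+P_\ell\ln p_\ell\le0 .$$
So the bound of Lemma \ref{lem:pattern} is at most $C^\ell\prod_jp_j^{1.1}$.

A pattern on a given set of steps is determined by naming its open slots and, for each, the next slot in its part. Hence at most $4^\ell(2\ell)^{1.1\ell+2}\le C^\ell\ell^{1.1\ell}$ patterns on that set satisfy (\ref{eq:minimal}). Put $\gamma_r=\big(\ell\Lambda(\ell)/(r\Lambda(r))\big)^{1.1}$. The probability that $\cE$ holds and there is a minimal violating set of $\ell$ edges is at most
$$\frac{C^\ell}{\Lambda(\ell)^{1.1\ell}}\sum_{\rho_1<\dots<\rho_\ell}\ \prod_{j=1}^\ell\gamma_{\rho_j}\le\Big(\frac C{\Lambda(\ell)}\Big)^\ell\prod_{r=1}^{dn}(1+\gamma_r).$$
For $r\le\ell$ we have $1+\gamma_r\le2(\ell/r)^{1.1}$, and the product of these factors is at most $C^\ell$. For $r>\ell$ we have $\Lambda(\ell)/\Lambda(r)\le1+\ln(r/\ell)$, so
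$$\sum_{r>\ell}\gamma_r\le\ell\int_1^\infty\Big(\frac{1+\ln x}x\Big)^{1.1}dx\le C\ell .$$
Therefore, for some constant $C_3$,
$$\PP[H_n\text{ is not }\delta\text{-sparse}]\le\PP[\overline{\cE}]+\sum_{1\le\ell\le\delta n}\Big(\frac{C_3}{\Lambda(\ell)}\Big)^\ell .$$
Choose $\delta$ so that $\Lambda(\delta n)=1+\ln(d/\delta)\ge2C_3$. Then the $\ell$-th term is at most $2^{-\ell}$, and it tends to 0 for each fixed $\ell$. So the sum is $o(1)$, and Lemma \ref{lem:clock} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} A. Amit, N. Linial and J. Matou\v{s}ek. Random lifts of graphs: independence and chromatic number. \textit{Random Structures Algorithms} 20 (2002), 1--22.

\bibitem{BS} E. Bates and Y. Sohn. Balanced multi-species spin glasses. Preprint, 2025.

\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \textit{Ann. Probab.} 41 (2013), 4080--4115.

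\bibitem{Bol} B. Bollob\'as. The independence ratio of regular graphs. \textit{Proc. Amer. Math. Soc.} 83 (1981), 433--436.

\bibitem{BC} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \textit{Probab. Theory Related Fields} 163 (2015), 149--222.

\bibitem{DMS} A. Dembo, A. Montanari and S. Sen. Extremal cuts of sparse random graphs. \textit{Ann. Probab.} 45 (2017), 1190--1217.

\bibitem{DSS} J. Ding, A. Sly and N. Sun. Maximum independent sets on random regular graphs. \textit{Acta Math.} 217 (2016), 263--340.

\bibitem{FL} A. Frieze and T. \L uczak. On the independence and chromatic numbers of random regular graphs. \textit{J. Combin. Theory Ser. B} 54 (1992), 123--132.

\bibitem{GMU} A. Giurgiu, N. Macris and R. Urbanke. Spatial coupling as a proof technique and three applications. \textit{IEEE Trans. Inform. Theory} 62 (2016), 5281--5295.

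\bibitem{GT} F. Guerra and F. L. Toninelli. The thermodynamic limit in mean field spin glass models. \textit{Comm. Math. Phys.} 230 (2002), 71--79.

\bibitem{HM} V. Harangi and K. M\'arton. An excess of cycles in the random $d$-process. arXiv:2612.10804, 2026.

\bibitem{HMU} S. H. Hassani, N. Macris and R. Urbanke. Threshold saturation in spatially coupled constraint satisfaction problems. \textit{J. Stat. Phys.} 150 (2013), 807--850.

\bibitem{Hof} J. Hofstad. Behaviour of the minimum degree throughout the $d$-process. \textit{Combin. Probab. Comput.} (2024). Theorem numbers refer to the arXiv version.

\bibitem{Janson} S. Janson. Random regular graphs: asymptotic distributions and contiguity. \textit{Combin. Probab. Comput.} 4 (1995), 369--405.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski. \textit{Random Graphs}. Wiley, 2000.

\bibitem{Luczak} T. \L uczak. A note on the sharp concentration of the chromatic number of random graphs. \textit{Combinatorica} 11 (1991), 295--297.

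\bibitem{MRRW} M. Molloy, H. Robalewska, R. W. Robinson and N. Wormald. 1-factorizations of random regular graphs. \textit{Random Structures Algorithms} 10 (1997), 305--321.

\bibitem{MSW} M. Molloy, E. Surya and L. Warnke. The degree-restricted random process is far from uniform. arXiv:2211.00835.

\bibitem{NP} JD Nir and X. P\'erez-Gim\'enez. The chromatic number of random lifts of complete graphs. arXiv:2109.13347.

\bibitem{RSW} B. R\'ath, M. Sz\H{o}ke and L. Warnke. Local limit of the random degree constrained process. Preprint, 2024.

\bibitem{RW92} A. Ruci\'nski and N. Wormald. Random graph processes with degree restrictions. \textit{Combin. Probab. Comput.} 1 (1992), 169--180.

\bibitem{RW02} A. Ruci\'nski and N. Wormald. Connectedness of graphs generated by a random $d$-process. \textit{J. Aust. Math. Soc.} 72 (2002), 67--85.

\bibitem{RW23} A. Ruci\'nski and N. Wormald. Sharper analysis of the random graph $d$-process via a balls-in-bins model. arXiv:2311.04743.

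\bibitem{Salez} J. Salez. The interpolation method for random graphs with prescribed degrees. \textit{Combin. Probab. Comput.} 25 (2016), 436--447; arXiv:1404.6647.

\bibitem{W99} N. Wormald. Models of random regular graphs. In \textit{Surveys in Combinatorics, 1999}, Cambridge University Press, 239--298.

\end{thebibliography}

\end{document}
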